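# Provably Convergent Force Field Refinement from a Real Lee-Yang Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a scheme for refining force fields against phase diagrams that needs no order parameter and provably converges. It improves on the Lee-Yang scheme of Jin *et al.*, which minimizes the partition function modulus at complex temperatures. In a solvable model of $N$ particles, we show that this minimization moves away from the target once the relative error of the transition temperature exceeds $4\ln N/N$. We instead reverse the sign of the low-enthalpy part of the partition function, which produces a single real zero. For first-order transitions, this zero and its parameter gradient reproduce the bulk transition point and its gradient with errors $O(\epsilon_N)$ and $O(\sqrt{\epsilon_N})$, where $\epsilon_N$ is the finite-size error of the free energy. Both orders are optimal, and no double-peaked histogram is assumed. Under a standard nondegeneracy condition, gradient descent then removes an initial error of order one in $O(\ln\epsilon_N^{-1})$ steps, with bounds that do not contain the number of parameters. The same scheme converges for continuous transitions with a divergent heat capacity. All results are analytical.

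---

The temperatures at which a material melts, boils or orders are among the most demanding tests of a force field. Small errors in relative stability move phase boundaries a long way, and current machine-learning (ML) potentials miss some melting points by several hundred kelvin [1,2]. Refinement against measured phase diagrams must therefore work from a poor starting point.

Most refinement methods treat the competing phases separately. Sturgeon and Laird [3] adjusted a melting point by Gibbs-Duhem integration [4]. Recent work fits the free energies of individual phases through descriptor distributions [5], trajectory reweighting [1], Gibbs free energy targets [6], or an additive correction layer [2]. All of these need two identified phases. At a continuous transition there are no two crossing free energy branches to match.

Jin *et al.* [7] removed the need to identify phases by using Lee-Yang theory [8]. They minimize the modulus of the partition function on the circle where its zeros should lie. This reduced the phase diagram errors of Lennard-Jones (L-J) and Cu potentials by 84–96%. Their scheme is restricted to discontinuous transitions and has no convergence guarantee. They list system size, the choice of evaluation points, ML potentials and mixtures as open issues.

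In this work, we show that the modulus loss can fail outside a window that shrinks with system size, and we replace it by the real zero of a sign-twisted partition function. The construction combines two older ideas, the ratio-of-weights criterion of Borgs and Janke [9] and the generalized Clapeyron equation [3,4]. Our contribution is a version that needs neither phase labels nor two peaks, together with a proof that it recovers the bulk transition point and its gradient, for first-order and continuous transitions alike. To our knowledge, this gives the first convergence guarantee for phase-diagram-guided refinement without an order parameter.

We begin with the modulus. Let $H=U_\theta+pV$ be the enthalpy of $N$ particles with force field parameters $\theta$. Let $Z(\beta,\theta)$ be the $NpT$ partition function, and set $k_B=1$. For a target $T_r=1/\beta_r$, the loss of Ref. [7] is a sum of powers of $|\bar Z|$ at points $\tilde T=T_r(1+e^{i\varphi})/2$. At these points

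$$\bar Z=\big\langle e^{\,itH}\big\rangle_{\beta_r},\qquad t=\beta_r\tan(\varphi/2). \tag{1}$$

Thus $\bar Z$ is the characteristic function of the enthalpy at the target temperature. If the force field is wrong, one phase dominates there, and the loss can be lowered by raising the heat capacity of that phase.

A solvable model makes this precise. Take variables $n_0,\dots,n_N\in\{0,1\}$, give the state $n_0=1$ a degeneracy $e^N$, and let

$$H=N(1+\theta)\,n_0+\Big(\tfrac12+\theta^2\Big)\sum_{i=1}^N n_i,\qquad |\theta|\le\tfrac12 . \tag{2}$$

This model has a first-order transition at $T=1+\theta$. The target $T_r=1$ is met only at $\theta=0$.

**Theorem 1.** *In model (2), let $N\ge6$ and $0<\varphi\le\pi/2$. Throughout $4\ln N/N\le|\theta|\le1/2$, the modulus $|\bar Z|$ strictly decreases as $|\theta|$ increases.*

The proof is in the Supplemental Material, Section S1. In this range, descent on any loss that increases with these moduli carries $\theta$ away from the target. Changing the points, weights or exponents does not help, and a larger system makes matters worse. The theorem is a worst-case statement about the exact function (1), without binning or truncation. It does not contradict the successful refinements of Ref. [7].

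We now construct the replacement. Choose an interval $I$ of inverse temperatures that contains the transition of the current force field, and cover it by a grid $\beta_j$ of spacing $\delta$. Write $e(\beta)=\langle H\rangle_\beta/N$, and let $\hat e_j$ estimate $e(\beta_j)$ to within $\zeta$. Select the cell with the largest drop $D=\hat e_j-\hat e_{j+1}$. Its middle third separates two sets of configurations:

$$A_+=\{H/N\ge a_+\},\quad a_+=\hat e_j-\tfrac D3;\qquad A_-=\{H/N\le a_-\},\quad a_-=\hat e_{j+1}+\tfrac D3 . \tag{3}$$

Let $Z_\pm$ be the partition functions restricted to $A_\pm$, and $\langle\cdot\rangle_\pm$ the corresponding averages. The twisted partition function is

$$Z^{\rm tw}(\beta)=Z_+(\beta)-Z_-(\beta). \tag{4}$$

When the middle third carries little weight, the Lee-Yang zeros solve $Z_+/Z_-\approx-1$, which has no real solution. The twist changes this condition to $Z_+/Z_-=1$. Whenever both sets have positive weight,

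$$\frac{d}{d\beta}\ln\frac{Z_+}{Z_-}=-\big(\langle H\rangle_+-\langle H\rangle_-\big)\le-\frac{ND}{3}. \tag{5}$$

Hence $Z^{\rm tw}$ has at most one real zero $b$, and this zero is simple and can be found by bisection. Differentiating $b$ with the sets $A_\pm$ held fixed gives

$$J=-\,b\,\frac{\langle\nabla H\rangle_+-\langle\nabla H\rangle_-}{\langle H\rangle_+-\langle H\rangle_-}\bigg|_{\beta=b},\qquad \nabla=\nabla_\theta . \tag{6}$$

To compare $b$ and $J$ with the bulk transition point $\beta_t(\theta)$ and its gradient, we make four assumptions. They hold uniformly on a neighborhood of fixed width of $I\times\Theta$, where $\Theta$ is a convex parameter domain.

- **(A) Stability.** For some constants $B$ and $K$, $Y=H/N+B\ge1$ and $\|\nabla H\|,\|\nabla^2H\|\le KNY$.
- **(B) Thermodynamic limit.** The function $\psi_N=N^{-1}\ln Z$ satisfies $|\psi_N-\psi|\le\epsilon_N\to0$, with $|\psi|\le K$. We take $\epsilon_N\ge1/N$.
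- **(C) Smooth phase boundary.** The point $\beta_t$ stays a fixed distance inside $I$. The first two derivatives of $\beta_t(\theta)$ are bounded by $K$. So is the Hessian of $\theta\mapsto\psi(\beta_t(\theta)+\tau,\theta)$ at each fixed small $\tau$.
- **(D) Singularity.** The bulk enthalpy $h=-\partial_\beta\psi$ has a finite Lipschitz constant $c(\rho)$ on each side of $\beta_t$ at distances of at least $\rho>0$. Its drop $\omega(\delta)=\inf_\theta[h(\beta_t-\delta)-h(\beta_t+\delta)]$ satisfies $\omega(\delta)/\delta\to\infty$ as $\delta\to0$.

We call the transition first order if $h$ jumps by at least $\ell>0$ and $c(\rho)\le K$ for all $\rho$. Below, $C$ denotes constants that depend only on $K$, $B$, $\ell$, $I$ and the fixed widths above. Nothing is assumed about metastable states or the shape of the finite-size histogram.

**Theorem 2.** *Assume (A)–(D). In both cases below the real zero exists, and the bounds hold uniformly in $\theta\in\Theta$.*

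*(a) For a first-order transition, fix $\delta\le\ell/(50K)$ and $\zeta\le\ell/100$. For all large $N$,*

$$|b-\beta_t|\le\frac{24\,\epsilon_N}{\ell},\qquad \|J-\nabla\beta_t\|\le C\sqrt{\epsilon_N}. \tag{7}$$

*In the worst case, no procedure that uses only the system of size $N$ improves either order.*

*(b) In general, let $\rho$ and $\delta$ be small, and write $\omega=\omega(\delta)$. If $\omega\ge25\,\delta\,c(\rho)$, $\zeta\le\omega/100$ and $\epsilon_N\le\delta\omega/200$, then*

$$|b-\beta_t|\le\rho+3\delta,\qquad \|J-\nabla\beta_t\|\le C\sqrt{\delta/\omega}. \tag{8}$$

By (D), both errors in (8) can be made arbitrarily small by choosing $\rho$, then $\delta$, then $N$. For a heat capacity exponent $0<\alpha<1$, the choice $\rho\propto\delta\propto\epsilon_N^{1/(2-\alpha)}$ gives errors $O(\epsilon_N^{1/(2-\alpha)})$ and $O(\epsilon_N^{\alpha/(4-2\alpha)})$.

The proof (Sections S2–S4) rests on one observation. The free energy is smooth along the phase boundary, so the observable conjugate to that direction is sharply concentrated. It has nearly the same mean on $A_+$ and $A_-$, and equating these means gives (6). The resulting formula is Clapeyron's equation at a first-order transition and a relation of Pippard's type [10] at a continuous one.

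We next turn to sampling and optimization. Configurations may come from any biased distribution $\pi$ whose weights are known up to a constant, as in enhanced sampling [11]. Let $P_\pm$ be the ensemble at $b$ conditioned on $A_\pm$. Suppose that $dP_\pm/d\pi\le\kappa$; an equal mixture of $P_+$ and $P_-$ has $\kappa=2$. Let $\hat b$ and $\hat J$ be the reweighted estimates from $S$ independent configurations.

**Theorem 3.** *In either case of Theorem 2, let $\nu=\sqrt{\kappa/(qS)}\le D/C$. With probability at least $1-q$,*

$$|\hat b-b|\le\frac{C\nu}{ND},\qquad \|\hat J-J\|\le\frac{C\nu}{D^2}. \tag{9}$$

For $M$ target pressures, the true phase diagram error is

$$\mathcal L(\theta)=\tfrac12\|R\|^2,\qquad R_r=\beta_t^{\,r}(\theta)-\beta_r,\quad r=1,\dots,M. \tag{10}$$

Let $G$ bound $\|\nabla R\|$, and let $\Gamma\ge G^2$ be a Lipschitz constant of $\nabla\mathcal L$. Both are independent of $N$. Each refinement step (i) selects the sets (3) at every pressure, (ii) samples them, (iii) forms the residuals $\hat R_r=\hat b_r-\beta_r$ and the matrix $\hat{\mathbf J}$ with rows $\hat J_r$, and (iv) updates

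$$\theta\leftarrow\theta-\Gamma^{-1}\hat{\mathbf J}^{\mathsf T}\hat R. \tag{11}$$

**Theorem 4.** *Suppose that $\|\hat R-R\|\le\eta_0$ and $\|\hat{\mathbf J}-\nabla R\|\le\eta_1\le G$ at each step.*

*(a) If $\|\nabla\mathcal L\|\ge4G\eta_0+2\eta_1\|R\|$, a step that stays in $\Theta$ lowers $\mathcal L$ by at least $3\|\nabla\mathcal L\|^2/(8\Gamma)$.*

*(b) Let $R_0$ be the initial residual. Suppose that $\Theta$ contains the ball of radius $4\|R_0\|/\sigma$ around the initial parameters, that $\|\nabla\mathcal L\|\ge\sigma\|R\|$ on this ball, and that $\eta_1\le\sigma/4$. Stop when $\|\hat R\|\le9G\eta_0/\sigma$. Then the iteration stops with $\|R\|\le10G\eta_0/\sigma$, after at most*

$$1+\frac{8\Gamma}{3\sigma^2}\,\ln\max\Big(1,\frac{\|R_0\|}{\eta_0}\Big) \tag{12}$$

*steps.*

The proofs are in Sections S5 and S6. Part (a) says that, inside $\Theta$, descent can stall only at approximate stationary points of the true error. The condition in (b) is the Polyak-Łojasiewicz inequality [12]. It holds when the $M$ gradients $\nabla\beta_t^{\,r}$ are uniformly linearly independent, and also near a nondegenerate exact fit of a model with few parameters.

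Combining the theorems, first-order boundaries are reproduced to $O(\epsilon_N)$ in $O(\ln\epsilon_N^{-1})$ steps. The admissible initial error does not shrink with $N$. Each step needs $O(\kappa/q)$ configurations per target for $\hat b$ and $\hat J$, and the failure probabilities $q$ add over steps and targets.

Two solvable systems test these statements (Section S7). In model (2), iteration (11) converges from every $|\theta|\le1/2$, including the whole range in which the modulus loss fails. The square-lattice Ising model with two adjustable couplings has no latent heat, yet it satisfies (A)–(D) by Onsager's solution [13]. Its critical temperature can therefore be refined by the same algorithm.

Some relations to earlier work deserve comment. First, Borgs and Janke [9] divide a double-peaked histogram at its minimum and compare the two weights. For models with a proven two-phase structure [14], their criterion is exponentially accurate if the phase degeneracy is known or a second size is simulated. This extra information is excluded in our optimality claim. Our zero agrees with the equal-weight point when the peaks are well separated. Indeed, if each of $A_\pm$ has probability within $\eta\le1/4$ of $1/2$ at some $\beta^*$, then (5) gives $|b-\beta^*|\le15\eta/(ND)$. Discarding the middle third is what guarantees (5) when there are no separated peaks.

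Second, a three-part division of $Z$ has been used to explain patterns of complex zeros [15]. Transition points have also been estimated from finite-size secants, with error guarantees [16], and by differentiating Monte Carlo estimates of the heat capacity [17]. Those works concern locating a transition. Refinement also requires its parameter gradient, which Theorem 2 controls.

Third, the number of parameters enters our bounds only through constants such as $K$ and $\sigma$. Assumption (A) holds for the L-J potential and for bounded ML corrections to a stable baseline. Pressure or a chemical potential can replace $\beta$ as the scanned variable, which covers mixtures and transitions with a volume jump but no latent heat (Section S7).

The scheme has limitations. We have run no simulations, and our constants are conservative, so its accuracy for cells of a few hundred atoms remains to be tested. For realistic continuum force fields, (C) and (D) are physical hypotheses about the bulk transition. The interval $I$ must contain that transition and no other. Continuous transitions with a bounded heat capacity are not covered, and the gradient bound improves slowly when $\alpha$ is small. Finally, Theorem 3 counts independent configurations. Generating them across a nucleation barrier may still require collective variables.

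In conclusion, twisting the partition function turns the Lee-Yang condition into a monotone equation on the real axis. Its solution needs only the phase diagram as experimental input, as in Ref. [7]. It also gives a capture range independent of system size, optimal worst-case finite-size errors at first-order transitions, and convergence at continuous transitions with a divergent heat capacity.

---

## Supplemental Material

We write $\epsilon=\epsilon_N$, and $P_\beta$ for the equilibrium ensemble. Convexity in $\beta$ and (B) imply that, on a slightly smaller neighborhood, $\psi$ is $C$-Lipschitz in $\beta$ and $|e|\le C$. In particular $D\le C$.

### S1. Failure of the modulus loss

Put $u=\frac12+\theta^2\in[\frac12,\frac34]$. The partition function of model (2) is

$$Z=\big(1+e^{N[1-\beta(1+\theta)]}\big)\big(1+e^{-\beta u}\big)^N .$$

At $\beta_r=1$ we have $0<t\le1$ and $|\bar Z|^2=f\,(1-a)^N$, where

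$$f=1-\frac{\sin^2y}{\cosh^2(N\theta/2)},\qquad y=\frac{Nt(1+\theta)}2,\qquad a=\frac{\sin^2(tu/2)}{\cosh^2(u/2)} .$$

Since $\sin(tu/2)\ge t\sin\frac14$, we have $a\ge t^2/20$. Since $x\cot x$ decreases,

$$\partial_u\ln a=t\cot\tfrac{tu}2-\tanh\tfrac u2\ge\cot\tfrac38-\tanh\tfrac38>2 .$$

For $|\theta|\ge4\ln N/N$ it follows that

$$\frac{d}{d|\theta|}\,N\ln(1-a)\le-4Na|\theta|\le-\tfrac45\,t^2\ln N .$$

In the same range $\cosh^{-2}(N\theta/2)\le4N^{-4}$, so $f\ge\frac12$. Using $y\le3Nt/4$,

$$|\partial_\theta f|\le4N^{-4}\Big(\tfrac{Nt}2|\sin2y|+N\sin^2y\Big)\le4N^{-4}\Big(\tfrac34N^2+\tfrac9{16}N^3\Big)t^2\le\frac{4t^2}N .$$

Hence $|\partial_\theta\ln f|\le8t^2/N$, which is smaller than $\frac45t^2\ln N$ for $N\ge6$. This proves Theorem 1. ∎

### S2. Bracketing the real zero

**Lemma 1.** *Let $\beta'<\beta''$, with $P_{\beta'}(A_+)\ge\frac12$ and $P_{\beta''}(A_-)\ge\frac12$. Then $b$ exists in $[\beta',\beta'']$, and $P_b(A_\pm)\ge e^{-N\Lambda}$ with*

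$$\Lambda=2(\beta''-\beta')\,[e(\beta')-e(\beta'')]+\frac{\ln4}{N}.$$

*Proof.* The sets are disjoint, so $Z^{\rm tw}(\beta')\ge0\ge Z^{\rm tw}(\beta'')$. This gives the zero. The relative entropy $\mathcal D$ satisfies

$$\mathcal D(P_{\beta'}\|P_b)\le\mathcal D(P_{\beta'}\|P_b)+\mathcal D(P_b\|P_{\beta'})=N(b-\beta')[e(\beta')-e(b)].$$

Coarse-graining to the event $A_+$ and its complement cannot increase $\mathcal D$. Therefore

$$P_{\beta'}(A_+)\,\ln\frac1{P_b(A_+)}\le\mathcal D(P_{\beta'}\|P_b)+\ln2 .$$

The claim follows because $e$ decreases and $P_b(A_-)=P_b(A_+)$. ∎

We need two further elementary bounds. For $x>0$, Markov's inequality gives

$$P_{\beta-x}(H\le Na)\le e^{Nxa}\frac{Z(\beta)}{Z(\beta-x)},\qquad P_{\beta+x}(H\ge Na)\le e^{-Nxa}\frac{Z(\beta)}{Z(\beta+x)}. \tag{S1}$$

Comparing the derivative of the convex function $\psi_N$ with its secants, and using (B), gives

$$h(\beta+x)-\frac{2\epsilon}x\le e(\beta)\le h(\beta-x)+\frac{2\epsilon}x . \tag{S2}$$

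At a jump, either one-sided value of $h$ may be used.

### S3. The parameter gradient

**Lemma 2.** *Suppose that $P_b(A_\pm)\ge e^{-N\Lambda}$, and that $|b-\beta_t|$ and $\epsilon+\Lambda$ are below a fixed small constant. Then*

$$\|J-\nabla\beta_t\|\le C\sqrt{\epsilon+\Lambda}\,/D .$$

*Proof.* Fix a unit vector $v$. Move parallel to the phase boundary along

$$\theta_s=\theta+sv,\qquad \beta_s=b+\beta_t(\theta_s)-\beta_t(\theta).$$

For each configuration let $F(s)=\beta_sH_{\theta_s}$. Then $F'(0)=NX$, where

$$X=\big[(v\cdot\nabla\beta_t)\,H+b\,v\cdot\nabla H\big]/N .$$

By (A) and (C), $|F''(s)|\le CNY_{\theta_s}$. By (A), also $|dY_{\theta_s}/ds|\le KY_{\theta_s}$, so $Y$ changes by at most a constant factor along the path. Taylor's formula then gives, for small $|s|$,

$$F(s)\le F(0)+sNX+Cs^2\,(H_{\theta_s}+BN).$$

The remainder is proportional to the enthalpy, so it can be absorbed into the temperature. Exponentiating and integrating,

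$$\big\langle e^{-sNX}\big\rangle_b\le e^{CBs^2N}\,\frac{Z(\beta_s-Cs^2,\theta_s)}{Z(b,\theta)} .$$

Let $m=-\frac d{ds}\psi(\beta_s,\theta_s)|_{s=0}$. By (B), (C) and the Lipschitz bound on $\psi$,

$$N^{-1}\ln\big\langle e^{-sNX}\big\rangle_b\le-sm+Cs^2+2\epsilon .$$

Conditioning on $A_\pm$ increases this exponential moment by at most a factor $e^{N\Lambda}$. Jensen's inequality therefore gives

$$-s\big(\langle X\rangle_\pm-m\big)\le Cs^2+2\epsilon+\Lambda$$

for both signs of $s$. Taking $|s|=\sqrt{\epsilon+\Lambda}$ yields $|\langle X\rangle_\pm-m|\le C\sqrt{\epsilon+\Lambda}$. Finally, by (6),

$$\langle X\rangle_+-\langle X\rangle_-=\frac{\langle H\rangle_+-\langle H\rangle_-}{N}\;v\cdot(\nabla\beta_t-J).$$

The prefactor is at least $D/3$. Taking the supremum over $v$ proves the lemma, with no dependence on the dimension of $\theta$. ∎

### S4. Proof of Theorem 2

*First-order transitions.* Let $h_1<h_2$ be the one-sided limits of $h$ at $\beta_t$. Apply (S2) with $x=\sqrt\epsilon$. At grid points farther than $\sqrt\epsilon$ from $\beta_t$, it gives $e=h+o(1)$.

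For large $N$, at most two cells meet $[\beta_t-\sqrt\epsilon,\beta_t+\sqrt\epsilon]$. Their total drop is at least $\ell-2\zeta-o(1)$, so $D\ge0.49\ell-o(1)$. Every other cell has a drop of at most $K\delta+2\zeta+o(1)\le0.04\ell+o(1)$. The selected cell thus meets this interval, and (S2) gives

$$\hat e_j\le h_2+0.03\ell+o(1),\qquad \hat e_{j+1}\ge h_1-0.03\ell-o(1).$$

Since $0.49/3-0.03>1/8$, for large $N$ we have $a_+\le h_2-\ell/8$ and $a_-\ge h_1+\ell/8$.

Now take $x=24\epsilon/\ell$. Convexity gives $\psi(\beta_t-x)\ge\psi(\beta_t)+xh_2$. By (S1) and (B),

$$P_{\beta_t-x}(A_+^c)\le e^{N(-x\ell/8+2\epsilon)}=e^{-N\epsilon}<\tfrac12 .$$

In the same way, $\psi(\beta_t+x)\ge\psi(\beta_t)-xh_1$ gives $P_{\beta_t+x}(A_-^c)<\frac12$. Lemma 1 yields $|b-\beta_t|\le x$ and $\Lambda\le C\epsilon$. Lemma 2 completes the proof of (7).

*General transitions.* Apply (S2) with $x=\delta$. The hypotheses give, at every grid point,

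$$h(\beta_k+\delta)-\frac\omega{50}\le\hat e_k\le h(\beta_k-\delta)+\frac\omega{50}.$$

Five consecutive cells cover $[\beta_t-2\delta,\beta_t+2\delta]$. Their total drop is at least $0.96\omega$, so $D\ge0.192\omega$. A cell at distance at least $\rho+\delta$ from $\beta_t$ has a drop of at most $3\delta c(\rho)+0.04\omega\le0.16\omega$. The selected cell therefore comes within $\rho+\delta$ of $\beta_t$. For small $\rho$ and $\delta$, its two neighboring cells belong to the grid. The hypotheses also give

$$\zeta\le D/19,\qquad \delta D\ge38\,\epsilon\ge38/N .$$

Hence $a_+\le e(\beta_j)-D/4$. Convexity gives $\psi_N(\beta_{j-1})\ge\psi_N(\beta_j)+\delta\,e(\beta_j)$, so (S1) implies

$$P_{\beta_{j-1}}(A_+^c)\le e^{-N\delta D/4}<\tfrac12 .$$

The same argument gives $P_{\beta_{j+2}}(A_-^c)<\frac12$. By Lemma 1, $b\in[\beta_{j-1},\beta_{j+2}]$, and thus $|b-\beta_t|\le\rho+3\delta$.

Because $D$ is the largest drop, $e(\beta_{j-1})-e(\beta_{j+2})\le3D+2\zeta\le4D$. Consequently $\Lambda\le25\,\delta D$. Lemma 2 gives $\|J-\nabla\beta_t\|\le C\sqrt{\delta/D}$, which proves (8).

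*Optimality.* Fix $N$ and a small $\epsilon\ge1/N$. Define a second model that equals (2) at size $N$. At every other size $N'$, add the term

$$N'\epsilon\,\big[1+\sin(\theta/\sqrt\epsilon)\big]\,n_0$$

to its enthalpy. Both models satisfy (A)–(D) with constants independent of $\epsilon$, and both have finite-size error at most $C\epsilon$ at size $N$. The second has bulk transition temperature $1+\theta+\epsilon[1+\sin(\theta/\sqrt\epsilon)]$. At $\theta=0$, the two values of $\beta_t$ differ by an amount of order $\epsilon$, and their derivatives by an amount of order $\sqrt\epsilon$. The models are identical at size $N$. Any estimate of either quantity therefore errs by at least half the difference in one of them. ∎

### S5. Finite sampling

For a fixed small $s_0>0$, assumption (B) gives

$$\langle e^{s_0NY}\rangle_\pm\le e^{N\Lambda+s_0BN}\,Z(b-s_0)/Z(b)\le e^{CN}.$$

By Jensen's inequality, $\langle e^{6Y}\rangle_\pm\le C$ once $N\ge6/s_0$.

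Let $w_\pm=dP_\pm/d\pi$. For the sampled configurations $x_i$, define

$$\hat F_\pm(\xi,f)=\frac1S\sum_{i=1}^Sw_\pm(x_i)\,e^{-\xi Y(x_i)}f(x_i).$$

At $\xi=0$ this has mean $\langle f\rangle_\pm$, and its mean squared error is at most $\kappa\langle\|f\|^2\rangle_\pm/S$. This holds for vector-valued $f$ of any dimension. Apply Chebyshev's inequality to $f=1$, $Y$, $\nabla H/N$ and $Y^2e^Y$, with both signs. With probability at least $1-q$, all eight errors are at most $C\nu$. We work on this event, on which both sets are visited.

Since $Z_+(b)=Z_-(b)$, the reweighted estimate of $\ln(Z_+/Z_-)$ at $\beta=b+\xi/N$ is $\ln[\hat F_+(\xi,1)/\hat F_-(\xi,1)]$. Its magnitude at $\xi=0$ is at most $C\nu$, and its slope in $\xi$ is at most $-D/3$. It therefore has a unique zero, with $|\hat\xi|\le C\nu/D\le1$. This is the first bound in (9).

For $|\xi|\le1$ we have $|e^{-\xi Y}-1|\le|\xi|Ye^Y$. The first three choices of $f$ obey $\|f\|\le CY$. Moving from $\xi=0$ to $\hat\xi$ thus changes each of their sums by at most $C|\hat\xi|\,\hat F_\pm(0,Y^2e^Y)\le C\nu/D$. The estimated conditional means of $H/N$ and $\nabla H/N$ are then within $C\nu/D$ of the exact ones. After division by $N$, the denominator in (6) is at least $D/3$ for both exact and sampled averages. Since $\|J\|\le C$, the second bound in (9) follows. ∎

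### S6. Convergence of the refinement

Let $g=\hat{\mathbf J}^{\mathsf T}\hat R$. Since $\|\hat{\mathbf J}\|\le2G$,

$$\|g-\nabla\mathcal L\|\le2G\eta_0+\eta_1\|R\| .$$

Under the condition in (a), this is at most $\|\nabla\mathcal L\|/2$. The Lipschitz bound on $\nabla\mathcal L$ then gives

$$\mathcal L(\theta-g/\Gamma)\le\mathcal L-\frac{\|\nabla\mathcal L\|^2-\|g-\nabla\mathcal L\|^2}{2\Gamma}\le\mathcal L-\frac{3\|\nabla\mathcal L\|^2}{8\Gamma},$$

which proves (a).

For (b), we may assume $R_0\neq0$, so that $\sigma\le G$. Before the iteration stops, $\|R_k\|>8G\eta_0/\sigma$. Together with $\eta_1\le\sigma/4$, this implies the condition in (a) at every iterate in the ball.

We prove by induction, with a path-length argument as in Ref. [12], that

$$\|\theta_k-\theta_0\|\le4\big(\|R_0\|-\|R_k\|\big)/\sigma .$$

The next step has length at most $3\|\nabla\mathcal L\|/(2\Gamma)\le3\|R_k\|/(2\sigma)$. It therefore stays in the ball, and (a) applies. Then

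$$\|R_k\|-\|R_{k+1}\|\ge\frac{\mathcal L_k-\mathcal L_{k+1}}{\|R_k\|}\ge\frac{3\sigma\|\nabla\mathcal L\|}{8\Gamma}\ge\frac\sigma4\,\|\theta_{k+1}-\theta_k\|,$$

which closes the induction. Part (a) also gives $\|R_{k+1}\|^2\le(1-3\sigma^2/4\Gamma)\|R_k\|^2$, and hence (12). On stopping, $\|R\|\le\|\hat R\|+\eta_0\le10G\eta_0/\sigma$. ∎

### S7. Examples and other control fields

*Force fields.* For the L-J potential with parameters in a compact subset of $(0,\infty)^2$, the first two parameter derivatives are bounded by $CW$, where $W=\sum_{i<j}(r_{ij}^{-12}+r_{ij}^{-6})$. For small $\gamma>0$, $U-\gamma W$ is again an L-J potential. It is therefore bounded below by $-CN$ [18]. For $p>0$ this gives $W\le C(H+CN)$, which is (A). Assumption (A) is preserved on adding $N$ atomic energies that are bounded together with their first two parameter derivatives.

*First-order boundaries.* Suppose that $\psi$ consists of two branches with bounded derivatives up to second order, which cross with latent heat at least $\ell$. The implicit function theorem gives the bounds on $\beta_t$. At fixed $\tau$ only one branch is involved, so (C) holds, and (D) is immediate.

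Model (2) is of this kind, with $\ell=1/2$ on $\Theta=[-\frac12,\frac12]$ and $\epsilon_N=1/N$. Here $R=-\theta/(1+\theta)$ and $4/9\le|R'|\le4$, so we may take $\sigma=4/9$ and $G=4$. With $\eta_1\le1/9$, every step before stopping points toward $\theta=0$ and is shorter than $|\theta|$. The iterates remain in $\Theta$, and Theorem 4(a) gives geometric convergence from every starting point.

*The Ising model.* Let the couplings $\theta=(\theta_1,\theta_2)$ range over a compact convex subset of $(0,\infty)^2$. Assumption (A) is immediate. Assumption (B) holds with $\epsilon_N=O(N^{-1/2})$, because boundary bonds contribute only a surface term. Put $S_i=\sinh2\beta\theta_i$ and $C_i=\cosh2\beta\theta_i$. Onsager's formula [13] is

$$\psi=\ln2+\frac1{8\pi^2}\iint_{[0,2\pi]^2}\ln\big(C_1C_2-S_1\cos k_1-S_2\cos k_2\big)\,dk_1dk_2 .$$

The critical point is the simple root of $S_1S_2=1$, and it depends smoothly on $\theta$. The argument of the logarithm equals

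$$\frac{(1-S_1S_2)^2}{C_1C_2+S_1+S_2}+S_1(1-\cos k_1)+S_2(1-\cos k_2).$$

At $\beta=\beta_t(\theta)+\tau$, the first term is $\tau^2$ times a smooth positive function. At fixed $\tau$, the first two $\theta$-derivatives of the argument are therefore bounded by a constant times the argument itself. This proves (C). The heat capacity is analytic away from $\beta_t$ and diverges logarithmically there, with a continuous positive amplitude [13]. This gives (D).

*Other control fields.* Consider weights $e^{-\beta H-\lambda Q}$, where $Q$ is independent of $\theta$ and $|Q|\le KNY$. Examples are the volume at positive pressure and, in a semigrand ensemble, the number of atoms of one species. Scan $\lambda$ at fixed $\beta$, and define the sets (3) using $Q$. Assume (B) on a neighborhood in $(\beta,\lambda,\theta)$, and (C) and (D) for the transition point $\lambda_t(\theta)$.

Section S2 and the proofs of (7) and (8) then apply with $(\lambda,Q)$ in place of $(\beta,H)$. In Lemma 2, take $F(s)=\beta H_{\theta_s}+\lambda_sQ$. Its Taylor remainder obeys the same bound and is again absorbed by lowering $\beta$ by $Cs^2$. The gradient becomes

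$$J=-\beta\,\frac{\langle\nabla H\rangle_+-\langle\nabla H\rangle_-}{\langle Q\rangle_+-\langle Q\rangle_-}.$$

Section S5 applies with the reweighting factor $e^{-\xi Q/N}$ and $|\xi|\le1/K$. Section S6 is unchanged.
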